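# A short proof of Tamm's theorem for log-analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser and Opris proved that log-analytic functions are closed under differentiation, are strongly quasianalytic, and satisfy the parametric version of Tamm's theorem. We give a short proof of all three results. We expand the function in all variables at once, in the region $0<u_m\ll\dots\ll u_1\ll1$, and subtract the part of the expansion that is an ordinary power series. If the function is sufficiently differentiable, the remainder vanishes. No preparation theorem, Gateaux differentials, noetherianity theorem for analytic functions or Bochnak–Siciak theorem is assumed.

## 1. Introduction

*Definable* means definable with parameters in $\mathbb R_{\mathrm{an,exp}}$, and *globally subanalytic* means definable in $\mathbb R_{\mathrm{an}}$. The *log-analytic* functions ([LR], [KO, Definition 1.1]) form the smallest class of real functions on definable sets that contains the coordinate functions and is closed under:

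- forming $G(f_1,\dots,f_r)$ with $G$ globally subanalytic;
- taking the logarithm of a positive function;
- gluing along a finite definable partition.

Log-analytic functions are definable. The class is closed under composition, restriction to definable sets, and extension by zero.

We write $\mathbb N=\{0,1,2,\dots\}$. A function is $C^N$ (or analytic) *at* a point if it is so on a neighbourhood of the point. It is *$N$-flat* at the point if it is $C^N$ there and its partial derivatives of order $0,\dots,N$ vanish at the point.

We prove the three main theorems of Kaiser and Opris [KO].

**Theorem A.** *Let $U\subset\mathbb R^n$ be definable and open, and let $f:U\to\mathbb R$ be log-analytic. If $\partial f/\partial x_i$ exists on $U$, then it is log-analytic.*

**Theorem B.** *Let $U\subset\mathbb R^n$ be definable, open and connected, and let $f:U\to\mathbb R$ be log-analytic. There is $N$ such that, if $f$ is $C^N$ and is $N$-flat at some point, then $f=0$.*

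**Theorem C.** *Let $f:\mathbb R^n\times\mathbb R^m\to\mathbb R$ be log-analytic. There is $N$ such that, for every $(x,y)$, if $f(x,\cdot)$ is $C^N$ at $y$, then $f(x,\cdot)$ is real analytic at $y$.*

### Previous proofs

For subanalytic functions, Theorem C goes back to Tamm [T]. Kurdyka [K] gave a proof without desingularization. Van den Dries and Miller [DM] proved the parametric version, also allowing real powers. The log-analytic case is due to [KO]. Opris [O1, O2] extended it to larger classes by means of more elaborate preparation theorems.

The simplest proof of Theorem C known to me is that of [KO]. It has three stages.

1. A preparation theorem with log-analytic data on "simple" cells is derived from the subanalytic preparation theorem of Lion and Rolin [KO, §2].
2. The case $m=1$ is deduced [KO, 3.2–3.3].
3. The general case is reduced to lines, following [DM]. This uses Gateaux differentials, Theorem A, analytic cell decomposition, polynomial interpolation, Tougeron's noetherianity theorem, and an analyticity criterion of Bochnak–Siciak type [KO, 3.4–3.7].

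### What is new

The theorems are not new; the proof is. **Stage 3 is eliminated**, because the idea of stage 2 works directly in $m$ variables when they tend to zero one after another. Stage 1 is replaced by a short induction on terms, which is the same for every $m$. Uniformity in the parameters comes from the fact that a countable definable set is finite.

For example, take $u_1^{2M}/(u_1^2+u_2^2)$ with $M\ge2$, extended by $0$ at the origin. It is analytic on every line, which is why [KO] needs stage 3. For $0<u_2\ll u_1$ it equals
$$\sum_{k\ge0}(-1)^ku_1^{2M-2-2k}u_2^{2k}.$$
After the polynomial terms are removed, the leading monomial is $u_1^{-2}u_2^{2M}$. No sufficiently differentiable function has this leading monomial, so this one expansion detects the singularity.

Several ideas are borrowed. Splitting off the ordinary power series and removing the remainder by quasianalyticity is the one-variable argument of [KO, 3.3], adapted there from [DM]. Proposition 4 follows [KO, §3.2] and Miller [M]. Our expansions are convergent, parametrized versions of grid-based transseries, for which the use of Dickson's lemma is standard [H].

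### What is assumed

A *restricted analytic function* is a function that is analytic near $[-1,1]^r$, restricted to that cube and extended by $0$. A *term* is a function built from variables and real constants using $+$, $\cdot$, restricted analytic functions, powers $t^q$ with $q\in\mathbb Q$, and $\log t$. The last two are given the value $0$ for $t\le0$. Division is included, since $1/t=t\cdot(t^2)^{-1}$.

Beyond elementary analysis, we use three standard facts.

- **O-minimality** [DMM, §5]. Every definable subset of $\mathbb R$ is a finite union of points and intervals. In particular, a countable definable subset of $\mathbb R^k$ is finite.
- **Description by terms** [DMM, Corollary 2.15]. For every globally subanalytic $G:\mathbb R^r\to\mathbb R$ there are finitely many terms without $\log$ such that, at each point, $G$ equals one of them. It follows at once from the definition that the same holds for log-analytic functions if $\log$ is allowed.
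- **Dickson's lemma.** Every subset of $\mathbb N^s$ has finitely many minimal elements for the componentwise order.

## 2. Monomials and series

**Eventually.** Write $u=(u',u_m)\in\mathbb R^m$. By recursion on $m$, a statement $A(u)$ holds *eventually* if the statement

> $A(u',t)$ holds for all sufficiently small $t>0$

holds eventually in $u'$. How small $t$ must be may depend on $u'$. For $m=0$, "holds eventually" means "holds".

This defines a proper filter on $\mathbb R^m$ that contains every cube $(0,\delta)^m$. All limits in $u$ are taken along this filter. If $A(p,u)$ is a definable condition, then:

**(E)** The set of $p$ for which $A(p,u)$ holds eventually is definable. For every other $p$, the negation of $A(p,u)$ holds eventually.

The first assertion is clear from the definition. The second follows from o-minimality by induction on $m$.

**Monomials.** Put $\ell_0(t)=1/t$ and $\ell_{j+1}(t)=\log\ell_j(t)$ for small $t>0$. A *monomial* is a finite product
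$$\nu(u)=\prod_{i,j}\ell_j(u_i)^{q_{ij}},\qquad q_{ij}\in\mathbb R .$$
It is *ordinary* if it equals $u^\alpha$ for some $\alpha\in\mathbb N^m$.

If some exponent is nonzero, take the largest $i$, and then the smallest $j$, with $q_{ij}\ne0$. Then $\nu\to\infty$ if $q_{ij}>0$, and $\nu\to0$ if $q_{ij}<0$. So the monomials form a totally ordered group, where $\mu\prec\nu$ means $\mu/\nu\to0$.

**Conventions.** The parameter $p$ ranges over a definable set $P$. *Piecewise* means on each set of a finite definable partition of $P$. In Sections 2 and 3, an equation between functions of $(p,u)$ means that, for each $p$, it holds eventually in $u$.

**Series.** A *series* is a function of the form
$$V(b,c\mu):=V\big(b(p),\,c_1(p)\mu_1(u),\dots,c_s(p)\mu_s(u)\big),$$
where

- $\mu_1,\dots,\mu_s\prec1$ are monomials;
- $b:P\to K$ and $c:P\to\mathbb R^s$ are log-analytic maps, with $K\subset\mathbb R^k$ compact;
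- $V(X,Z)$ is real analytic near $K\times\{0\}$.

The series is *small* if it can be written in this way with $V=0$ on $K\times\{0\}$. A small series tends to $0$ for each $p$. Every bounded log-analytic $b(p)$ is a series, and $c(p)\mu(u)$ is a small series whenever $c$ is log-analytic and $\mu\prec1$.

By concatenating lists of variables, we see that the series form a ring in which the small series form an ideal. In the same way we obtain a substitution rule:

**(S)** Let $S_1,\dots,S_r$ be small series, let $b:P\to K$ be log-analytic with $K$ compact, and let $\varphi$ be analytic near $K\times\{0\}$. Then $\varphi(b,S_1,\dots,S_r)$ is a series. It is small if $\varphi=0$ on $K\times\{0\}$.

A function analytic near a compact set is globally subanalytic on a smaller neighbourhood, namely a finite union of closed boxes. So every series agrees eventually with a definable function, and $\varphi(b)$ is log-analytic whenever $\varphi$ is analytic near $K$.

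Finally, Cauchy's estimates give a complex neighbourhood $\Omega$ of $K$, holomorphic functions $V_\gamma$ on $\Omega$, and $\rho>0$ such that
$$V(X,Z)=\sum_{\gamma\in\mathbb N^s}V_\gamma(X)Z^\gamma,\qquad \sum_\gamma\ \sup_\Omega|V_\gamma|\ \rho^{|\gamma|}<\infty. \tag{1}$$
Hence the sum over any subset of $\mathbb N^s$ is again analytic near $K\times\{0\}$. It remains so after division by a power $Z^\beta$ that divides all its terms.

## 3. Expansion of log-analytic functions

A *normal form* is a function $a(p)\nu(u)(1+S)$, where $a$ is log-analytic, $\nu$ is a monomial and $S$ is a small series. The coefficient $a$ may vanish.

**Lemma 1.** *Let $T=V(b,c\mu)$ be a series. Piecewise, either $T=0$, or $T$ has a normal form $a\mu^\gamma(1+S)$ with $a$ nowhere zero and $V_\gamma\not\equiv0$.*

*Proof.* Let $\mathcal M=\{\mu^\gamma:\gamma\in\mathbb N^s\}$. Increasing a component of $\gamma$ strictly decreases $\mu^\gamma$. By Dickson's lemma, every nonempty subset of $\mathcal M$ therefore has a largest element, and each $\nu\in\mathcal M$ equals $\mu^\gamma$ for only finitely many $\gamma$. By (1) we may regroup the terms:
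$$T=\sum_{\nu\in\mathcal M}a_\nu(p)\,\nu(u),\qquad a_\nu=\sum_{\mu^\gamma=\nu}V_\gamma(b)\,c^\gamma .$$
Each $a_\nu$ is a finite sum, so it is log-analytic. Let $P_\nu$ be the set of $p$ for which $\nu$ is the largest monomial with $a_\nu(p)\neq0$. Outside the union of the sets $P_\nu$ we have $T=0$.

Fix $\nu\in\mathcal M$, and let $\beta_1,\dots,\beta_r$ be the minimal elements of $\{\gamma:\mu^\gamma\prec\nu\}$. Assigning each $\gamma$ in this set to one $\beta_i\le\gamma$ gives
$$\sum_{\mu^\gamma\prec\nu}V_\gamma(X)Z^\gamma=\sum_{i=1}^rZ^{\beta_i}W_i(X,Z),$$
with each $W_i$ analytic near $K\times\{0\}$. Thus, for $p\in P_\nu$,
$$T=a_\nu\,\nu\,(1+S),\qquad S=\sum_{i=1}^r\frac{c^{\beta_i}}{a_\nu}\cdot\frac{\mu^{\beta_i}}{\nu}\cdot W_i(b,c\mu). \tag{2}$$
Since $\mu^{\beta_i}/\nu\prec1$, the function $S$ is a small series over the definable set $\{a_\nu\ne0\}$.

It remains to show that each $P_\nu$ is definable and that only finitely many are nonempty. Let $L_1,\dots,L_l$ be the distinct functions $\ell_j(u_i)$ that occur in $\mu_1,\dots,\mu_s$. For $q\in\mathbb R^l$ put $L^q=\exp(\sum_i q_i\log L_i)$. This is a definable function of $(q,u)$. Hence
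$$D=\{(p,q):\ T(p,\cdot)/L^q\text{ has a finite nonzero limit}\}$$
is definable. By (2), $(p,q)\in D$ if and only if $L^q\in\mathcal M$ and $p\in P_{L^q}$. So each $P_\nu$ is a fibre of $D$, and is definable. The projection of $D$ to $\mathbb R^l$ is definable and countable, hence finite. ∎

**Proposition 2.** *Every log-analytic function $F:P\times\mathbb R^m\to\mathbb R$ piecewise has a normal form.*

*Proof.* We first note:

$(*)$ A finite sum $\sum a_i\nu_iT_i$, with $a_i(p)$ log-analytic, $\nu_i$ monomials and $T_i$ series, piecewise has a normal form.

Indeed, let $\nu$ be the largest $\nu_i$ and put $a=1+\sum|a_i|$. Each $(a_i/a)(\nu_i/\nu)$ is a series. So the sum is $a\nu$ times a series, and Lemma 1 applies.

At each point, $F$ equals one of finitely many terms. By (E) we may partition $P$ and assume that $F$ is a single term. We use induction on this term, refining the partition as needed.

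*Variables, constants, sums and products.* Variables and constants are normal forms, and so are products of normal forms. Sums are covered by $(*)$.

*Powers and logarithms.* Let $G=a\nu(1+S)$ be a normal form, with $\nu=\prod\ell_j(u_i)^{q_{ij}}$. Where $a\le0$, both $G^q$ and $\log G$ are $0$. Where $a>0$,
$$G^q=a^q\nu^q(1+S)^q,\qquad \log G=\log a+\sum_{i,j}q_{ij}\,\ell_{j+1}(u_i)+\log(1+S).$$
By (S), the first expression is a normal form and the second is covered by $(*)$.

*Restricted analytic functions.* Let $F=\varphi(G_1,\dots,G_r)$, with normal forms $G_i=a_i\nu_i(1+S_i)$. By (E), piecewise, $(G_1,\dots,G_r)$ is either eventually outside $[-1,1]^r$ or eventually inside it. In the first case $F=0$. In the second case, for each $i$:

- if $\nu_i\succ1$, then $a_i=0$, so $G_i=0$;
- if $\nu_i=1$, then $|a_i|\le1$ and $G_i=a_i+a_iS_i$;
- if $\nu_i\prec1$, then $G_i$ is a small series.

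So each $G_i$ is a log-analytic function $P\to[-1,1]$ plus a small series. Apply (S) to the analytic extension of $\varphi|_{[-1,1]^r}$ to a neighbourhood of the cube. It shows that $F$ is a series, and Lemma 1 applies. ∎

**Proof of Theorem A.** Extend $f$ by zero. Apply Proposition 2, with parameter $x\in U$ and one variable $t$, to $(f(x+te_i)-f(x))/t$. On a piece with normal form $a\nu(1+S)$, the limit as $t\to0^+$ is finite by hypothesis. It equals $a(x)$ if $\nu=1$, and $0$ otherwise. So it is log-analytic. ∎

## 4. Two consequences of Taylor's formula

**Lemma 3.** *Let $h$ be a function that is $C^N$ at $0\in\mathbb R^m$.*

*(a) If $h=0$ eventually, then $h$ is $N$-flat at $0$.*

*(b) For each monomial $\nu$ there is an integer $N(\nu)$, independent of $h$, with the following property. If $N\ge N(\nu)$ and $h/\nu$ has a finite nonzero limit, then $\nu$ is ordinary.*

*Proof.* We use induction on $m$; the case $m=0$ is trivial. For $k\le N$ put $h_k(u')=\partial_m^kh(u',0)/k!$. This function is $C^{N-k}$ at $0$.

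(a) Eventually in $u'$, we have $h(u',t)=0$ for all small $t>0$, and hence $h_k(u')=0$. By induction, $h_k$ is $(N-k)$-flat at $0$ for every $k\le N$. So $h$ is $N$-flat at $0$.

(b) Write $\nu=\nu'(u')\nu''(u_m)$. Choose an integer $e\ge1$ with $t^e\prec\nu''(t)$, and put $N(\nu)=e+N(\nu')$. Suppose $h/\nu\to a\in\mathbb R\setminus\{0\}$, and let $0<\varepsilon<|a|$. Eventually in $u'$,
$$\left|\frac{h(u',t)}{\nu'(u')\nu''(t)}-a\right|<\varepsilon\quad\text{for all small }t>0. \tag{3}$$
Fix such a $u'$ near $0$. By (3), $h(u',t)$ is not $O(t^e)$. Taylor's formula therefore gives $h(u',t)\sim h_k(u')t^k$ for some $k<e$ with $h_k(u')\ne0$. By (3) again, the monomial $\nu''(t)/t^k$ tends neither to $0$ nor to $\infty$. So $\nu''(t)=t^k$. In particular, $k$ does not depend on $u'$ or $\varepsilon$.

Letting $t\to0^+$ in (3) gives $|h_k(u')/\nu'(u')-a|\le\varepsilon$. Thus $h_k/\nu'\to a$. Since $N-k\ge N(\nu')$, induction shows that $\nu'$ is ordinary. Hence so is $\nu$. ∎

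**Proposition 4.** *Let $h:P\times\mathbb R^m\to\mathbb R$ be log-analytic. There is $N$ such that the following holds for every $p\in P$ and every connected open $U\subset\mathbb R^m$. If $h(p,\cdot)$ is $C^N$ on $U$ and $N$-flat at some point of $U$, then $h(p,\cdot)=0$ on $U$.*

*Proof.* Apply Proposition 2 to $h(p,y+tv)$, with parameters $(p,y,v)$ and one variable $t$. Choose $N\ge1$ such that $t^N\prec\nu$ for each of the finitely many normal forms $a\nu(1+S)$ obtained. If $h(p,y+tv)=O(t^N)$ as $t\to0^+$, then $a(p,y,v)=0$. Hence, for all $(p,y,v)$,
$$h(p,y+tv)=O(t^N)\quad\Longrightarrow\quad h(p,y+tv)=0\ \text{ for all small }t>0. \tag{4}$$

Suppose $h(p,\cdot)$ is $C^N$ on $U$ and $N$-flat at $y\in U$. Let $B\subset U$ be an open ball centred at $y$, let $y+v\in B$, and put $\psi(t)=h(p,y+tv)$. Let $\tau\in[0,1]$ be maximal such that $\psi=0$ on $[0,\tau]$. Then $\psi$ is $N$-flat at $\tau$: by hypothesis if $\tau=0$, and by continuity of its derivatives if $\tau>0$. Now (4), applied at the point $y+\tau v$, forces $\tau=1$. So $h(p,\cdot)=0$ on $B$.

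The set of points of $U$ where $h(p,\cdot)$ is $N$-flat is therefore open. It is also closed in $U$ and nonempty, so it is all of $U$. ∎

**Proof of Theorem B.** Extend $f$ by zero and apply Proposition 4, with $P$ a point. ∎

## 5. Proof of Theorem C

Put $p=(x,y)$ and $F(p,u)=f(x,y+u)$. It suffices to find $N$ on each of the finitely many pieces given by Proposition 2. On such a piece $P$ we have, for each $p$ and eventually in $u$,
$$F=a\,\nu\,V(b,c\mu)=a\sum_{\gamma\in\mathbb N^s}V_\gamma(b)\,c^\gamma\,\nu\mu^\gamma ,$$
with $V_\gamma$, $\Omega$ and $\rho$ as in (1). Let $\Gamma$ be the set of $\gamma$ for which $\nu\mu^\gamma$ is ordinary, say $\nu\mu^\gamma=u^{\alpha(\gamma)}$. Define
$$g(p,u)=a(p)\sum_{\gamma\in\Gamma}V_\gamma(b(p))\,c(p)^\gamma\,u^{\alpha(\gamma)} .$$

**Step 1: $g$ converges on a full neighbourhood of $u=0$, and is log-analytic in $(p,u)$.**

Since every $\mu_j\to0$, there is a point $u^*\in(0,1)^m$ at which all the iterated logarithms involved are positive and every $\mu_j(u^*)\le\frac12$. Put $\theta=\min_iu_i^*$. For $\gamma\in\Gamma$,
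$$\theta^{|\alpha(\gamma)|}\le(u^*)^{\alpha(\gamma)}=\nu(u^*)\,\mu(u^*)^\gamma\le\nu(u^*)\,2^{-|\gamma|}.$$
Taking logarithms, we find an integer $d\ge1$ such that $|\gamma|\le d+d|\alpha(\gamma)|$ for all $\gamma\in\Gamma$. So all exponents in
$$W(X,Z,Y,U)=\sum_{\gamma\in\Gamma}V_\gamma(X)\,Z^\gamma\,Y^{\,d+d|\alpha(\gamma)|-|\gamma|}\,U^{\alpha(\gamma)}$$
are nonnegative integers. By (1), this sum converges normally, and so is analytic, on the region $X\in\Omega$, $|Z_j|<\rho$, $|Y|<1$, $|U_i|<1$.

Put $R(p)=2+\frac2\rho\sum_j|c_j(p)|$. Comparing term by term, the powers of $R$ cancel and we get
$$g(p,u)=a\,R^d\;W\!\left(b,\ \frac cR,\ \frac1R,\ R^du\right)\qquad\text{for }\ \max_i|u_i|\le\frac1{2R(p)^d}. \tag{5}$$
The arguments of $W$ in (5) are log-analytic. They stay in a fixed compact subset of the region above, because $b\in K$, $|c_j/R|\le\rho/2$, $0<1/R\le\frac12$ and $|R^du_i|\le\frac12$. So $g$ is log-analytic on the set where (5) is asserted. Set $g=0$ elsewhere. Then $g$ is log-analytic on $P\times\mathbb R^m$, and $g(p,\cdot)$ is analytic at $0$ for every $p$.

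**Step 2: if $F(p,\cdot)$ is sufficiently differentiable at $0$, it equals $g(p,\cdot)$ near $0$.**

The function $h=F-g$ is log-analytic on $P\times\mathbb R^m$. For each $p$, eventually in $u$,
$$h=a\,\nu\,V^*(b,c\mu),\qquad\text{where }\ V^*(X,Z)=\sum_{\gamma\notin\Gamma}V_\gamma(X)Z^\gamma .$$
Apply Lemma 1 to $V^*(b,c\mu)$. It yields a finite set $\Lambda$ of monomials $\nu\mu^\gamma$ with $\gamma\notin\Gamma$ such that, for each $p\in P$, either

(i) $h(p,\cdot)=0$ eventually, or

(ii) $h(p,\cdot)/\lambda$ has a finite nonzero limit for some $\lambda\in\Lambda$.

By the definition of $\Gamma$, no $\lambda\in\Lambda$ is ordinary. Choose $N$ at least as large as every $N(\lambda)$, $\lambda\in\Lambda$, and as the integer that Proposition 4 gives for $h$. This $N$ does not depend on $p\in P$.

Suppose that $F(p,\cdot)$ is $C^N$ at $0$. Then so is $h(p,\cdot)$. Lemma 3(b) excludes (ii), so (i) holds. By Lemma 3(a), $h(p,\cdot)$ is $N$-flat at $0$. By Proposition 4, it vanishes on a ball around $0$. Therefore
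$$f(x,y+u)=g(p,u)$$
for all $u$ near $0$, and $f(x,\cdot)$ is real analytic at $y$. ∎

As in [KO, Corollary 3.8], it follows that the set of $(x,y)$ such that $f(x,\cdot)$ is analytic at $y$ is definable, since being $C^N$ at a point is a definable condition.
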